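\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Liso}{\mathsf L}
\DeclareMathOperator{\diag}{diag}

\title{Bounded pathwidth and spectral determination\\ of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

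\begin{document}
\maketitle

\begin{abstract}
By an argument of McKay, trees are distinguished by their homomorphism
counts from caterpillars, the connected graphs of pathwidth one. We extend
this from trees to every surface. For each $g$ there is a $k$ such that
every graph of Euler genus at most $g$ is determined, among all graphs, by
its homomorphism counts from graphs of pathwidth at most $k$. Moreover the
rooted counts span the indicator vectors of its orbits. Such a graph is
therefore determined by the spectra of the polynomials in a fixed finite
set of matrices, and isomorphism with it is decided by the Sherali--Adams
equations of bounded level without their sign constraints. Grohe's theorem
on surfaces gives the weaker statement with treewidth in place of
pathwidth. That statement holds for all classes with an excluded minor,
but ours does not: a minor-closed class that is closed under gluing along
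vertices and edges is determined by counts of bounded pathwidth if and
only if all its members are planar.
\end{abstract}

\section{Introduction}

A simple way to produce invariants of a graph $G$ is to apply a few
matrices repeatedly to the all-ones vector $\one$. With the adjacency
matrix $A$ alone this counts walks. With $A$ and the degree matrix $D$ it
counts homomorphisms from caterpillars, and this is enough for trees.
McKay~\cite{McKay} proved that the spectra of the polynomials in $A$ and
$D$ determine a tree. Lu and Li~\cite{LuLi} observed that his argument
needs only the caterpillar counts. They also showed that in a forest the
vectors $w(A,D)\one$, for words $w$, span the space $U_G$ of functions
that are constant on the orbits of the automorphism group. Both of their
statements fail for planar graphs, because in a regular graph all these
vectors are constant.

The natural remedy is to let the matrices act on tuples of vertices.
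Caterpillars are then replaced by graphs of bounded pathwidth. A
\emph{path decomposition} of a graph $F$ is a sequence of vertex sets,
called bags, such that every vertex occupies a nonempty interval of bags
and every edge lies in a bag. The graph has \emph{pathwidth at most $k$}
if bags of size at most $k+1$ suffice. If a root is chosen in the first
bag of such a decomposition, we obtain a vector whose entry at $v$ counts
the homomorphisms from $F$ to $G$ that send the root to $v$. Let $M^k_G$
be the span of these vectors. Then
\[
  M^1_G\subseteq M^2_G\subseteq\dots\subseteq U_G ,
\]
and $M^1_G$ is the space studied in~\cite{LuLi}.

We ask for which classes of graphs one value of $k$ suffices. With
treewidth in place of pathwidth, this asks for bounded Weisfeiler--Leman
dimension~\cite{Dvorak,DGR}, and Grohe~\cite{Grohe12} proved that every
class with an excluded minor qualifies. Tree decompositions branch, and
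branching corresponds to multiplying vectors entrywise. Path decompositions
allow only linear operations. Our main result is that on a fixed surface
the linear operations are enough.

\begin{theorem}\label{thm:main}
For every $g\ge0$ there is a $k=k(g)$ such that every graph $G$ of Euler
genus at most $g$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is any graph with $\hom(F,G)=\hom(F,H)$ for all $F$ of
pathwidth at most $k$, then $H\cong G$.
\item $M^k_G=U_G$.
\end{enumerate}
\end{theorem}

This can be put in the form of McKay's theorem. On $\R^{V^{k+1}}$, where
$V=V(G)$, let $E_{ij}$ be the diagonal matrix that selects the tuples
whose coordinates $i$ and $j$ are adjacent. Let $J_i$ act as the all-ones
matrix on coordinate $i$ and as the identity on the others. We write
$\Liso^{k+1}(G,H)$ for the Sherali--Adams equations of level $k+1$ for
isomorphism, without nonnegativity; they are given in
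Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:spectral}
Let $G$ have Euler genus at most $g$, and let $k=k(g)$. For every graph
$H$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $G\cong H$.
\item Every noncommutative polynomial in the matrices $E_{ij}$ and $J_i$
has the same spectrum for $G$ as for $H$.
\item The linear system $\Liso^{k+1}(G,H)$ has a real solution.
\end{enumerate}
\end{theorem}

In view of Grohe's theorem one might expect the same for every excluded
minor. In fact either Kuratowski graph is an obstruction, as soon as
copies of it can be glued freely.

\begin{theorem}\label{thm:boundary}
Let $\cC$ be a minor-closed class that is closed under gluing two graphs
along a vertex or an edge. Homomorphism counts from graphs of bounded
pathwidth distinguish all non-isomorphic members of $\cC$ if and only if
every member of $\cC$ is planar. If $\cC$ has a nonplanar member, then for
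every $k\ge1$ it contains two non-isomorphic graphs on at most
$6\cdot63^{k+1}$ vertices with the same counts from all graphs of
pathwidth at most $k$.
\end{theorem}

For instance, bounded pathwidth does not suffice for graphs of treewidth
three, for graphs without a $K_5$ minor, or for graphs without a $K_{3,3}$
minor.

\medskip
For planar graphs the obvious plan is to work upwards through the tree of
$3$-connected components. The trouble is that keeping our place in a
component while we examine one of its children takes additional
coordinates, and this cost accumulates along the tree. McKay avoids it
because a leaf has only one neighbour, so one can move to the leaf and
return without remembering anything. A component with symmetries behaves
differently. If a child lies on a mirror, then visiting it forgets which
side of the mirror we came from. In a planar component, however, the
symmetries that fix the parent form a cyclic or dihedral group, so there
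are at most two kinds of mirror. The information that survives is then
the record of a walk on a colored cycle, and these records determine the
cycle. The examples for Theorem~\ref{thm:boundary} show how information is
lost in nonplanar blocks. To pass from the plane to other surfaces we use
harmonic functions to give individual names to a set of vertices whose
removal leaves a planar graph.

\subsection*{Related work}
Grohe proved that planar graphs~\cite{Grohe98} and graphs of bounded
genus~\cite{Grohe00} have bounded Weisfeiler--Leman dimension. For planar
graphs the bound was lowered to three by Kiefer, Ponomarenko and
Schweitzer~\cite{KPS}, and recently to two by Garc\'ia, Montealegre,
R\'ios-Wilson and Valenzuela~\cite{GMRV}. For Euler genus $g$, Grohe and
Kiefer~\cite{GK19} obtained $4g+3$. These are bounds on the treewidth of
the graphs $F$. We make no attempt to optimize $k(g)$, and we do not
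improve these constants.

Grohe and Kiefer~\cite{GK21} also showed that planar graphs on $n$
vertices are identified in $O(\log n)$ rounds. Together
with~\cite{Grohe20} this implies that pathwidth $O(\log n)$ suffices for
them, which is the best earlier bound that we know.
Theorem~\ref{thm:main} replaces it by a constant, and it implies the bound
on the number of rounds; see Remark~\ref{rem:rounds}. For bounded
treewidth, pathwidth $O(\log n)$ suffices by~\cite{GV,Grohe20}, so
Theorem~\ref{thm:boundary} gives the right order for treewidth three.

The correspondence between pathwidth and linear equations is due to Dell,
Grohe and Rattan~\cite{DGR} and to Grohe, Rattan and Seppelt~\cite{GRS}. On
general graphs, counts of bounded pathwidth do not even determine the
counts from trees~\cite{Seppelt}. Lu and Li~\cite{LuLi} proved that on
cographs the caterpillar counts do. For random graphs much less is needed,
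since Xiang~\cite{Xiang} has shown that almost all graphs are determined
by their generalized spectrum.

Several ingredients of our proof have earlier sources. Tutte's spring
embedding~\cite{Tutte63} was used in~\cite{KPS} to separate the vertices
of a $3$-connected planar graph. Our treatment of the zeros of a harmonic
function follows van der Holst~\cite{Holst} and Benjamini and
Lov\'asz~\cite{BL}, and the uncrossing in Lemma~\ref{lem:robust} is a
standard argument about tangles. Orientations of separating pairs are also
the central issue in the logspace isomorphism test for planar
graphs~\cite{DLNTW}. The lemma on colored cycles is a form of Howard's
result on periodic sceneries~\cite{Howard}. One of our two nonplanar
examples contains the gadget of Cai, F\"urer and Immerman~\cite{CFI}.

\subsection*{Organisation}
Section~\ref{sec:prelim} sets up a calculus for functions of bounded
width. Section~\ref{sec:harmonic} constructs harmonic coordinates.
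Section~\ref{sec:planar} handles planar graphs, and
Section~\ref{sec:surfaces} deduces Theorems~\ref{thm:main}
and~\ref{thm:spectral}. Section~\ref{sec:beyond} proves
Theorem~\ref{thm:boundary} and states some open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and their vertices may carry colors from an
arbitrary set. For a vertex set $Y$, let $N(Y)$ be the set of vertices
outside $Y$ with a neighbour in $Y$, and put $N[Y]=Y\cup N(Y)$.

We use the following facts about Euler genus~\cite{MT}. It is monotone
under minors and additive over components. A graph of Euler genus at most
$g$ on $n\ge3$ vertices has at most $3n-6+3g$ edges, and at most $2n-4+2g$
if it is bipartite. If a connected graph is embedded in a surface of the
least possible Euler genus, then all faces are open discs.

The system $\Liso^k(G,H)$ has a variable $\mu(\pi)$ for each set
$\pi\subseteq V(G)\times V(H)$ with $|\pi|\le k$. It requires that
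$\mu(\emptyset)=1$, that $\mu(\pi)=0$ unless $\pi$ is a partial
isomorphism, and that
\begin{equation}\label{eq:L}
  \sum_{w'}\mu\bigl(\pi\cup\{(v,w')\}\bigr)=\mu(\pi)
  =\sum_{v'}\mu\bigl(\pi\cup\{(v',w)\}\bigr)
\end{equation}
for all $v$ and $w$ whenever $|\pi|<k$.

\begin{theorem}[\cite{DGR,GRS}]\label{thm:GRS}
Let $k\ge1$. Two uncolored graphs $G,H$ have the same homomorphism counts
from all graphs of pathwidth at most $k$ if and only if $\Liso^{k+1}(G,H)$
has a real solution.
\end{theorem}

\subsection{Width}
The \emph{basic matrices} of a graph act between the spaces $\R^{V^i}$,
$i\ge0$. They are the following:
\begin{itemize}[nosep]
\item the permutations of coordinates;
\item the diagonal $0/1$ matrices that test whether two coordinates are
equal, whether they are adjacent, or whether one coordinate has a given
color;
\item the map $\R^{V^i}\to\R^{V^{i-1}}$ that sums over the last
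coordinate, and its transpose.
\end{itemize}

Consider a rule $X$ that assigns a $V^i\times V^j$ matrix $X_G$ to every
graph $G$. It has \emph{width at most $k$} if, for every finite family of
graphs, there is one linear combination of products of basic matrices that
uses only the spaces $\R^{V^\ell}$ with $\ell\le k$ and equals $X_G$ for
all $G$ in the family. Real functions on $V^i$ are the case $j=0$. Linear
combinations, matrix products and transposes do not increase the width,
however often they are used.

\begin{lemma}\label{lem:hom}
On a finite family of uncolored graphs, a function on $V^0$ of width at
most $k+1$ is a linear combination of the counts $\hom(F,\cdot)$ with $F$
of pathwidth at most $k$. A function on $V$ of width at most $k+1$ lies in
$M_G^k$ for every uncolored graph $G$.
\end{lemma}

\begin{proof}
Expand a product of basic matrices as a sum over vertex variables. Each
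variable is a coordinate during an interval of factors, and at most $k+1$
are present at a time. Form a graph $F$ on the variables by joining those
that are tested for adjacency and identifying those that are tested for
equality. If a loop arises, the product is zero. Otherwise it counts
homomorphisms from $F$. Two variables that are tested together are present
together, so the sets of present variables form a path decomposition of
$F$. The free variable, if there is one, lies in the first bag.
\end{proof}

A function on $V^i$ with values in an arbitrary set is \emph{definable} if
the indicator functions of its values have a common bound on their width.
Sets and relations are definable if their indicator functions are. Only
finitely many values occur on a finite family of graphs. Hence all real
functions of one definable function have a common bound on their width.

\begin{lemma}\label{lem:calculus}
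\begin{enumerate}[label=(\alph*)]
\item Passing from a $V^i\times V^j$ matrix to its entry function on
$V^{i+j}$, or back, increases the width by at most a constant depending on
$i$ and $j$. The same holds for permuting, identifying or adding variables.
\item If real functions $f_\alpha$ on $V^i$ have a common bound on their
width, then $v\mapsto(f_\alpha(v))_\alpha$ is definable. In particular,
every function of finitely many definable functions is definable.
\item If $f(z,v)$ is definable, where $z$ and $v$ are tuples, then the
multiset of its values over all $v$ is a definable function of $z$.
\item If a symmetric matrix $X(z)$ has definable entries, then so has its
Moore--Penrose inverse. Distances in a definable graph on tuples, possibly
depending on $z$, are definable.
\item Let $G(z)$ be a graph on a subset of $V$ whose vertex set, edges and
colors are definable with parameters $z$. If $f$ is definable, then so is
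$(z,v)\mapsto f_{G(z)}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Carrying $m$ unused coordinates through a product adds $m$ to the
width. The entry function of $X$ is $X\otimes I$ applied to the indicator
of equality on $V^j\times V^j$. For a function $f$ on $V^m$, the matrix
$\diag(f)$ is obtained by tensoring with $f$, testing that the two
$m$-tuples are equal, and summing over one of them. A matrix is recovered
from its entry function $f$ by adding coordinates, applying $\diag(f)$ and
summing. Changes of variables are products of basic matrices.

(b) On a finite family of graphs, the indicator of a value is a polynomial
in finitely many $f_\alpha$. Apply this polynomial in the matrices
$\diag(f_\alpha)$ to $\one$.

(c) The multiplicity of a value is a sum of indicators. Apply (b).

(d) The block diagonal matrix $\bigoplus_zX(z)$ has bounded width. On a
finite family of graphs its Moore--Penrose inverse is a polynomial in it.
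Distances are determined by the entries of all powers of the adjacency
matrix, so (b) applies.

(e) Replace each basic matrix by the direct sum over $z$ of the
corresponding matrices of $G(z)$, padded with zeros. These direct sums
have a common bound on their width.
\end{proof}

Each use of this lemma costs a bounded amount of width. We shall use it
freely, but nested only a bounded number of times.

A \emph{definable set of objects} is the set of classes of a definable
equivalence relation on a definable set of tuples. We identify the basis
vector of an object with the indicator vector of its class, scaled to unit
length. This turns matrices indexed by objects into matrices indexed by
tuples, and it respects products and transposes. The sizes of the classes
are definable, so the lemma applies to objects as well.

\subsection{Links and torsos}
A \emph{block} of a connected graph is a maximal $2$-connected subgraph or
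a bridge. A pair of vertices of a block $B$ is a \emph{link} if it is an
edge, or if it separates $B$ and its vertices are joined by three
internally disjoint paths. Let $B^+$ be the graph on $V(B)$ whose edges
are the links.

We use Tutte's decomposition~\cite{Tutte66} in the following form. If $B$
is $2$-connected, then $B^+$ has a canonical family of induced subgraphs,
its \emph{torsos}, each of which is a cycle or is $3$-connected. The graph
that joins each link to the torsos containing it is a tree, and it is a
tree decomposition of $B^+$. Moreover $B$ contains a subdivision of each
torso, with the vertices of the torso as branch vertices. In particular, a
graph is planar if and only if all its torsos are. For a bridge, the tree
consists of a single link.

\begin{lemma}\label{lem:torsos}
Blocks, links and torsos form definable sets of objects, with definable
membership relations.
\end{lemma}

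\begin{proof}
Connectivity after deleting one or two vertices is definable. Two vertices
of a component lie in a common block if and only if no third vertex
separates them. The block then consists of the vertices that share a block
with both. Links are definable by Menger's theorem.

For a link $X$, the graphs $B-X$ and $B^+-X$ have the same components, and
deleting $X$ leaves each torso connected. Hence two vertices of a
$2$-connected block lie in a common torso if and only if no link separates
them in the block. By the Helly property of subtrees, three distinct
vertices that are pairwise related in this way lie in a common torso. This
torso is unique, and it consists of the vertices related to all three.
\end{proof}

\section{Harmonic coordinates}\label{sec:harmonic}

Let $T$ be a connected graph with Laplacian $L$, and let $L^+$ be the
Moore--Penrose inverse of $L$. For a tuple $S$ of vertices put
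\[
  h_S(u)=\bigl(L^+(u,s)\bigr)_{s\in S}.
\]
We say that $S$ \emph{resolves} $T$ if $h_S$ is injective. For tuples of
bounded length, $h_S(u)$ is a definable function of $(S,u)$.

A connected graph $T$ of Euler genus $g\ge1$ is \emph{robust} if $T-X$ has
a component of Euler genus $g$ whenever $|X|\le12g$. This component is
unique by additivity, and we denote its vertex set by $T^X$.

\begin{lemma}\label{lem:robust}
Let $T$ be robust of Euler genus $g$.
\begin{enumerate}[label=(\alph*)]
\item For $|X|\le12g$, contracting $T^X$ to a vertex makes $T$ planar.
\item There is a set $W$ of $6g+1$ vertices, each of degree at most
$8g+6$, that meets $T^X$ whenever $|X|\le6g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Embed $T$ in a surface of Euler genus $g$. The subgraph induced on
$T^X$ has the same Euler genus, so its faces are discs. Collapsing it
turns the surface into a union of spheres with one common point.

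(b) For $j=0,\dots,6g+1$ we construct a set $W$ of $j$ vertices of degree
at most $8g+6$ that meets $T^X$ whenever $|X|<j$. Start with the empty
set, and suppose that $W$ has been found for some $j\le6g$. Among the sets
$X$ with $|X|\le j$ and $W\cap T^X=\emptyset$, of which $W$ is one, choose
one with $P=T^X$ minimal. By Euler's inequality some $v\in P$ has at most
$2g+6$ neighbours in $P$, and hence at most $8g+6$ in $T$.

We claim that $W\cup\{v\}$ works for $j+1$. Suppose that $|X'|\le j$ and
that $Q=T^{X'}$ avoids $W\cup\{v\}$. Let $Y$ be $P\cap Q$ or $P\cup Q$.
Then $N(Y)\subseteq X\cup X'$, and $Y$ is a union of components of
$T-N(Y)$ that contains $T^{X\cup X'}$. Therefore $T^{N(Y)}\subseteq Y$.
Since $P\cup Q$ avoids $W$, this gives $|N(P\cup Q)|\ge j$. By
submodularity,
\[
  |N(P\cap Q)|\le|N(P)|+|N(Q)|-|N(P\cup Q)|\le j .
\]
But $T^{N(P\cap Q)}\subseteq P\setminus\{v\}$, contrary to the choice of
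$X$.
\end{proof}

\begin{proposition}\label{prop:resolve}
Every cycle and every $3$-connected planar graph is resolved by a tuple of
length six. Every robust $3$-connected graph of Euler genus $g$ is resolved
by a tuple of length $(6g+1)(8g+7)$.
\end{proposition}

\begin{proof}
Call the graph $T$. In the planar cases put $g=0$ and let $W$ consist of
one vertex of degree at most five. Otherwise take $W$ from
Lemma~\ref{lem:robust}. Let $S$ list $N[W]$, with repetitions if
necessary, and suppose that $h_S(u)=h_S(u')$ with $u\ne u'$. Then
$f=L^+(e_u-e_{u'})$ vanishes on $N[W]$ and satisfies $Lf=e_u-e_{u'}$.

The function $f$ is harmonic outside $\{u,u'\}$, and it has no maximum at
$u'$. A maximum at any vertex other than $u$ would spread along a path in
$T-u$ to $u'$. So $u$ is the only maximum, and likewise $u'$ is the only
minimum. As $f$ has at least two zeros, $f(u)>0>f(u')$. The set
$V_+=\{f>0\}$ is connected, since a maximum of $f$ on a component not
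containing $u$ would spread to the whole graph. The same holds for
$V_-=\{f<0\}$.

Call a vertex \emph{flat} if $f$ vanishes at it and at all its neighbours.
The vertices of $W$ are flat. Let $Q_1,\dots,Q_q$ be the components of the
subgraph induced on the flat vertices, and put $X=\bigcup_iN(Q_i)$. A
vertex of $X$ is a zero of $f$ that is not flat, so it has neighbours in
both $V_+$ and $V_-$. Its degree is thus at least three, which settles the
case of a cycle.

In the other cases $|N(Q_i)|\ge3$, because $N(Q_i)$ separates $Q_i$ from
$u$. Contract $V_+$, $V_-$ and each $Q_i$, and keep the edges between
these vertices and $X$. This gives a bipartite minor with $|X|+q+2$
vertices and $2|X|+\sum_i|N(Q_i)|$ edges. Euler's inequality yields
\[
  \sum_{i=1}^q\bigl(|N(Q_i)|-2\bigr)\le2g .
\]
For $g=0$ this is a contradiction. For $g\ge1$ it gives $|X|\le6g$, so
$T^X$ contains a vertex of $W$. Each $Q_i$ is a component of $T-X$, so
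$T^X=Q_i$ for some $i$. The sets $Q_i,V_+,V_-$ and three vertices of
$N(Q_i)$ now give a $K_{3,3}$ minor that survives the contraction of
$T^X$. This contradicts Lemma~\ref{lem:robust}(a).
\end{proof}

If $S$ resolves a torso, we can use the values of $h_S$ as names for its
vertices. The resulting graph on names is a definable function of the
torso and $S$. A torso is planar if and only if some $6$-tuple resolves it
and the graph on names is planar. Hence planarity is definable.

\section{Planar graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
For a vertex $r$ of a colored graph, let $\kappa(r)$ be the isomorphism
class of the component of $r$, rooted at $r$, if this component is planar.
Put $\kappa(r)=\bot$ otherwise. Then $\kappa$ is definable.
\end{theorem}

Components and planarity are definable. By Lemma~\ref{lem:calculus}(e) we
may therefore assume in this section that $G$ is connected and planar, and
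that its root $r$ is marked by a color.

\subsection{Colored cycles}
A walk in a colored graph \emph{reads} the sequence of colors of its
vertices. The following lemma is essentially Howard's~\cite{Howard}.

\begin{lemma}\label{lem:cycle}
A colored cycle of known length is determined up to isomorphism by the
numbers $n(w)$ of walks that read $w$, for all words $w$.
\end{lemma}

\begin{proof}
Let $m(w)$ count the pairs of a vertex and a direction from which $w$ is
read by moving steadily around the cycle. Reversing $w$ does not change
$m(w)$. A walk of length $\ell$ is described in exactly two ways by a
starting vertex, a direction, and an integer sequence
$0=p_0,\dots,p_\ell$ with steps $\pm1$. For fixed $p$, reading $w$
prescribes colors at the positions from $\min p$ to $\max p$. If the
prescriptions are consistent, they form a word $w_p$. Thus
\[
  2n(w)=\sum_{p\text{ consistent}}m(w_p).
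\]
The monotone sequences contribute $m(w)$ each, and every other $w_p$ is
shorter than $w$. By induction $n$ determines $m$. A word with $m(w)>0$
that has as many letters as the cycle has vertices determines the cycle.
\end{proof}

\subsection{Nodes and types}
A \emph{node} is a vertex, a link or a torso of $G$. We arrange the nodes
in a tree with root $r$, and give each node $x$ a \emph{boundary}
$\partial x$ of one or two vertices.

For a block $B$, let $r_B$ be its vertex closest to $r$. In the tree of
links and torsos of $B$, those containing $r_B$ form a subtree. Its leaves
are links, since a torso containing $r_B$ has at least two edges at $r_B$.
The subtree therefore has even diameter and a unique central node, which
we take as the root of the tree of $B$. The boundary of this root is
$\{r_B\}$. The boundary of any other link is the link itself, and the
boundary of any other torso is its parent link.

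The children of a link or torso $x$ are its children in the tree of its
block, together with the vertices of $x\setminus\partial x$. A vertex $v$
has boundary $\{v\}$, and its children are the roots of the blocks $B$
with $r_B=v$. A vertex $v\ne r$ lies in exactly one block $B$ with
$r_B\ne v$, and its only parent is the highest node of $B$ that contains
it. So we obtain a rooted tree. Its parent relation, the boundaries and
the depths are definable by Lemmas~\ref{lem:calculus}
and~\ref{lem:torsos}.

An \emph{ordered node} is a pair $(x,o)$, where $o$ is an ordering of
$\partial x$. We write $\bar o$ for the reverse ordering. The \emph{type}
$\tau(x,o)$ is defined from the leaves upwards.
\begin{itemize}
\item Let $x$ be a vertex or a link. Then $o$ determines an ordering of
$x$, with $r_B$ first if $x$ is the root of a block $B$. Hence it
determines an ordering $o_y$ of the boundary of each child $y$. The type
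records $|x|$, $|\partial x|$, the color of the vertex or whether the link
is an edge of $G$, and the multiset of the types $\tau(y,o_y)$.
\item Let $x$ be a torso. The type is the isomorphism class of $x$ with
$o$ marked and with $\tau(y,o')$ attached to every ordered child $(y,o')$.
\end{itemize}
The type tells us how to glue the part of $G$ below $x$ from the parts
below its children. So the type of $r$ is a complete invariant of the
rooted graph, and it suffices to show that it is definable. The recursion
has unbounded depth, so Lemma~\ref{lem:calculus} does not give this.

\subsection{Frames}
For each isomorphism class of a planar torso with a marked boundary, fix a
\emph{model} $K$, an ordering of its boundary and a resolving $6$-tuple.
Colors are ignored here. Let $\Gamma$ be the group of automorphisms of $K$
that preserve the boundary as a set. The \emph{sites} of a torso are its
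children, together with the two ordered versions of each child link. We use
the same word for the corresponding vertices, edges and ordered edges of
$K$.

\begin{lemma}\label{lem:mirror}
For every model one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Every site has stabilizer $1$ or $\Gamma$.
\item $\Gamma$ is generated by two distinct involutions $s,t$, and the
stabilizer of every site is $1$, $\Gamma$, or a conjugate of $\gen s$ or
$\gen t$. If the boundary has two vertices, then $|\Gamma|=4$ and $\gen s$
is their pointwise stabilizer.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is a cycle, then $|\Gamma|=2$ and (i) holds. Otherwise, by Mani's
theorem~\cite{Mani}, $K$ is the graph of a convex polytope in $\R^3$ such
that every automorphism of $K$ is induced by an isometry of the polytope.
Put its centroid at the origin. Then $\Gamma$ fixes the barycentre of the
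boundary vertices, which is a nonzero vector. So $\Gamma$ acts faithfully
on the plane orthogonal to this vector.

Represent an edge $ab$ by $(a+b)/2$ and an ordered edge $(a,b)$ by
$(2a+b)/3$. The stabilizer of a site is then the stabilizer of its
projection to the plane. It is $\Gamma$ if the projection is zero, and
otherwise it is trivial or generated by a reflection. If $\Gamma$ has no
reflection or has order two, we get (i). Otherwise $\Gamma$ is dihedral,
generated by two reflections $s,t$, and every reflection in $\Gamma$ is
conjugate to one of them.

If the boundary is an edge, its ends project to a pair $\pm e$. Here
$e\ne0$, because a line through the origin contains no edge of the
polytope. The orthogonal maps of the plane that preserve $\{\pm e\}$ form
a group of order four, which must be $\Gamma$. We let $s$ be the
reflection that fixes $e$.
\end{proof}

We assign each model to one case, and fix $s,t$ in case (ii). A
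\emph{frame} of a torso $x$ is an isomorphism $\phi\colon K\to x$ that
preserves the boundary as a set. It induces an ordering of $\partial x$.
The group $\Gamma$ acts regularly on the frames of $x$ from the right. We
identify $\phi\Gamma$ with $x$, and in case (ii) we also use the cosets
$\phi\gen s$ and $\phi\gen t$.

A frame is represented by $x$ and the image $S$ of the resolving tuple of
$K$. A pair $(x,S)$ represents a frame if and only if $S$ resolves $x$ and
the graph on names, with $S$ and the boundary marked, equals that of $K$.
Then $\phi(p)$ is the vertex with the same name as $p$. Consequently
frames and their cosets form definable sets of objects, and the functions
$(\phi,v)\mapsto\phi^{-1}(v)$ and $(\phi,\phi')\mapsto\phi^{-1}\phi'$ are
definable.

\subsection{Following the tree upwards}
The \emph{local data} of a node are its depth, its size and the size of
its boundary, together with its color if it is a vertex, whether it is an
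edge if it is a link, and its model if it is a torso. Consider the
following $0/1$ matrices between nodes, ordered nodes, frames and cosets.
\begin{enumerate}[label=(\arabic*)]
\item The identity matrices, and the diagonal matrices that select the
nodes with given local data.
\item The matrices of the natural maps: from a node to its parent; from
$(x,o)$ to $x$ and to $(x,\bar o)$; from a frame to its cosets; from a
frame or coset to its torso; and from a frame or a coset $\phi\gen s$ to
the ordered node that it induces.
\item The matrix of the relation between $(x,o)$ and $(y,o_y)$, for the
children $y$ of a vertex or link $x$.
\item For each model and each site $p$ whose stabilizer $\Delta$ is $1$,
$\gen s$, $\gen t$ or $\Gamma$, the matrix of the map
$\phi\Delta\mapsto\phi(p)$, extended by zero to other models.
\end{enumerate}
The entries of all these matrices are functions of finitely many definable
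functions. So there is an absolute bound on their width. The same bound
holds for the linear span $\cB$ of all products of these matrices and their
transposes. From now on we work inside $\cB$.

Fix a finite family of graphs, and regard each matrix as the direct sum of
its values on the family. A function on one of our sets of objects is
\emph{selectable} if the diagonal indicator matrix of each of its values
lies in $\cB$. By polynomial interpolation, the diagonal of a diagonal
matrix in $\cB$ is selectable. So is any function of selectable functions.
A real function $f$ on ordered nodes is \emph{available} if $\cB$ contains
the matrix
\[
  Z_f\colon\ e_x\longmapsto\sum_of(x,o)\,e_{(x,o)} .
\]
This is weaker than being selectable, because $Z_f$ produces an ordering
but need not preserve a given one.

\begin{lemma}\label{lem:two}
Let $\cX$ be the set of nodes with given local data, and let $f_\alpha$ be
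available functions. Suppose that for $x\in\cX$ the values $f_\alpha(x,o)$
and $f_\alpha(x,\bar o)$ determine $\tau(x,o)$. Then for each type
$\tau_0$, the indicator of $\{(x,o):x\in\cX,\ \tau(x,o)=\tau_0\}$ is
available.
\end{lemma}

\begin{proof}
The functions $(x,o)\mapsto f_\alpha(x,\bar o)$ are available too. There
are finitely many ordered nodes. So for a generic linear combination $f$
of finitely many of these functions and the $f_\alpha$, the value $f(x,o)$
determines $\tau(x,o)$ on $\cX$. The matrices $Z_1^TZ_f$ and $Z_f^TZ_f$
are diagonal, with entries $\sum_of(x,o)$ and $\sum_of(x,o)^2$. A node has
at most two orderings, so the set $\{f(x,o),f(x,\bar o)\}$ is a selectable
function on $\cX$. On the nodes where this set is $\{a,b\}$, the indicator
of $f=a$ is an affine function of $f$. Add these functions over the
relevant sets and values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
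We show by downward induction on $d$ that the indicator of the ordered
nodes of depth $d$ and any given type is available. For $d=0$ this says
that the type of $r$ is definable, since the width of $\cB$ does not
depend on the family.

The claim is vacuous for large $d$. Assume it for depth $d+1$, and write
$Z_\tau$ for the matrix belonging to the type $\tau$ at that depth. Let
$\cX$ be the set of nodes of depth $d$ with given local data. We construct
functions as in Lemma~\ref{lem:two}.

Suppose first that $\cX$ consists of vertices or links. Pass from $x$ to
the sum of its children, apply $Z_\tau$, and return by the matrix (3).
This shows that the number of children $y$ with $\tau(y,o_y)=\tau$ is an
available function of $(x,o)$. These numbers determine $\tau(x,o)$.

Now let $\cX$ consist of torsos with model $K$. Label each child by the
multiset of the types of its orderings. This label is selectable, by the
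diagonal matrices $Z_\tau^TZ_\tau$. Label an ordered child link by its
type if the two orderings have different types, and leave it blank
otherwise. If $E$ selects the links with exactly one ordering of type
$\tau$, then $Z_\tau EZ_\tau^T$ is the diagonal matrix that selects the
ordered links with label $\tau$. So these labels are selectable as well.
The labels of all sites of $x$ determine the types of all its ordered
children.

Let $\Delta$ be $1$ or $\Gamma$, or in case (ii) also $\gen s$ or
$\gen t$. Color $\phi\Delta$ by $\Delta$ and by the list of the labels of
$\phi(p)$, where $p$ runs over the sites of $K$ with stabilizer exactly
$\Delta$. The map $\phi\Delta\mapsto\phi(p)$ is injective, since a site
determines its parent torso and $\Delta$ is the stabilizer of $p$. If $P$
is its matrix and $E$ is diagonal, then $P^TEP$ is therefore diagonal.
This is the analogue of McKay's observation about leaves. It follows that
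the colors of frames, cosets and torsos are selectable. There are three
cases.

\emph{Case 1: Lemma~\ref{lem:mirror}(i) holds.} The colors of $x$ and of
one frame give the labels of all sites. For given colors of the torso and
the frame, the number of frames that induce $o$ is an available function
of $(x,o)$. Some frame induces $o$ or $\bar o$, so these functions satisfy
the hypothesis of Lemma~\ref{lem:two}.

\emph{Case 2: Lemma~\ref{lem:mirror}(ii) holds and $|\partial x|=2$.} Here
$\Gamma$ is abelian, so every stabilizer is $1$, $\gen s$, $\gen t$ or
$\Gamma$. Hence the colors of $x$, $\phi\gen t$, $\phi$ and $\phi\gen s$,
for one frame $\phi$ that induces $o$, determine $\tau(x,o)$. Apply the
matrices (2) or their transposes along
\[
  x\ \longrightarrow\ \phi\gen t\ \longrightarrow\ \phi\
  \longrightarrow\ \phi\gen s\ \longrightarrow\ (x,o),
\]
selecting a prescribed color at each of the first four stages. The
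resulting available function counts the frames that induce $o$ and have
the four prescribed colors. Again Lemma~\ref{lem:two} applies.

\emph{Case 3: Lemma~\ref{lem:mirror}(ii) holds and $|\partial x|=1$.} Join
each frame $\phi$ of $x$ to $\phi\gen s$ and $\phi\gen t$. Since $s$ and
$t$ generate $\Gamma$, this gives a colored cycle $C_x$ of length
$2|\Gamma|$. Steps in this cycle and selections of colors are matrices in
$\cB$. So the number of walks in $C_x$ that read a given word is an
available function. So is the indicator of each color of $x$.

Suppose that all these functions agree at $x$ and $x'$. By
Lemma~\ref{lem:cycle} there is a color-preserving isomorphism
$C_x\to C_{x'}$. On frames it commutes with right multiplication by $s$
and $t$. Thus if it sends $\phi$ to $\phi'$, it sends $\phi\gamma$ to
$\phi'\gamma$ for every $\gamma\in\Gamma$. Every site of $K$ has the form
$\gamma p$, where the stabilizer of $p$ is $1$, $\gen s$, $\gen t$ or
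$\Gamma$. Hence $\phi'\phi^{-1}\colon x\to x'$ preserves the labels of all
sites, and $x$ and $x'$ have the same type. Lemma~\ref{lem:two} completes
the induction.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

A function $\lambda(z,v)$ \emph{names} the vertex $v$, for a tuple $z$ of
parameters, if $\lambda(z,v')\ne\lambda(z,v)$ for all $v'\ne v$. Finitely
many functions, each with its own parameters, can be combined into a tuple
that names every vertex named by one of them. A function on a subset of
$V$ is extended to $V$ by one new value.

\begin{proposition}\label{prop:name}
For every $g$ there is a definable function $\lambda(z,v)$ such that every
graph of Euler genus at most $g$ becomes planar when the vertices named by
$\lambda(z,\cdot)$ are deleted, for a suitable $z$.
\end{proposition}

\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. Below we use
boundedly many definable functions, and $\lambda$ is their combination.
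Naming additional vertices does no harm. There are at most $g$ nonplanar
components, each specified by one parameter, so we may assume that $G$ is
connected and nonplanar.

Let $T$ be a connected nonplanar graph of Euler genus at most $g$ on a
subset of $V$, definable with parameters. If $T$ is not robust, then we
can name a set whose deletion makes $T$ planar. Indeed, after deleting at
most $12g$ vertices all components have Euler genus less than $g$. We name
these vertices by parameters, and apply the induction hypothesis to each
of the at most $g$ nonplanar components. In particular we are done if $G$
is not robust.

Let $G$ be robust. We claim that it has only one nonplanar torso. Suppose
that $T_1$ and $T_2$ are two. A cut vertex or a link between them gives a
separation $(V_1,V_2)$ of $G$ with $V(T_i)\subseteq V_i$, where
$X=V_1\cap V_2$ has at most two vertices. We may assume that
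$G^X\subseteq V_2\setminus X$. Take a subdivision of $T_1$ in $G$ with its
branch vertices in $V_1$. It meets $V_2\setminus X$ at most in the
interior of one path between the vertices of $X$. So a subdivision of
$T_1$ is still present after $G^X$ is contracted, contrary to
Lemma~\ref{lem:robust}(a).

Let $T$ be the nonplanar torso. It is $3$-connected, has Euler genus at
most $g$, and is definable with three parameters. If $T-Y$ is planar, then
so is $G-Y$, which is a subgraph of a graph glued from planar graphs along
cliques of size at most two. If $T$ is not robust, we can name such a set
$Y$ as above. If $T$ is robust, then by Proposition~\ref{prop:resolve} a
function $h_S$ on $T$ names all its vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$ from Proposition~\ref{prop:name}. For an arbitrary colored
graph $G$ and parameters $z$, let $X$ be the set of named vertices. Color
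each vertex of $G-X$ by its old color and the set of names of its
neighbours in $X$. The \emph{code} of $z$ consists of the colored graph
$G[X]$, written on the names, and the multiset of the values $\kappa(r)$
computed in $G-X$. Let $\iota(G)$ be the set of the codes of all $z$. By
Theorem~\ref{thm:planar} and Lemma~\ref{lem:calculus}, $\iota$ is
definable.

A code in which $\bot$ does not occur determines the graph up to
isomorphism. Indeed, it gives $G[X]$ and the number of components of $G-X$
in each isomorphism class, and the colors give the edges to $X$. A graph
$G$ of Euler genus at most $g$ has such a code. So $\iota(H)=\iota(G)$
implies $H\cong G$, for every graph $H$.

The function that sends $v$ to the value of $\iota$ on $G$ with $v$ marked
is also definable. If $G$ has Euler genus at most $g$, its level sets are
the orbits. Choose $k\ge1$ such that $k+1$ bounds the width of the
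indicators of the values of both functions. Lemma~\ref{lem:hom} now gives
(a), using the family $\{G,H\}$, and it gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Clearly (a) implies (b). Theorems~\ref{thm:main} and~\ref{thm:GRS} show
that (a) and (c) are equivalent. Assume (b). Then $G$ and $H$ have the
same order $n$. As $J_1\cdots J_{k+1}$ is the all-ones matrix, taking
traces shows that $\one^Tw\one$ is the same for both graphs, for every
word $w$ in the $E_{ij}$ and $J_i$.

Let $F$ have pathwidth at most $k$. List its vertices in order of first
appearance in a path decomposition, and assign coordinates to them so that
vertices in a common bag get different coordinates. For each vertex in
turn, with coordinate $i$, write down $J_i$ followed by the $E_{ij}$ for
the coordinates $j$ of its earlier neighbours. The resulting word
satisfies $\one^Tw\one=n^{k+1}\hom(F,G)$, and likewise for $H$. So
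Theorem~\ref{thm:main} gives (a).
\end{proof}

Both theorems also hold for graphs that have bounded genus after the
deletion of boundedly many vertices, since these can be named by
parameters.

\begin{remark}\label{rem:rounds}
Let $G$ have Euler genus at most $g$, and let $H\not\cong G$ have the same
order $n$. The pairs of vectors $w\one$ for $G$ and $H$ span a space of
dimension at most $2n^{k+1}$. So some word of length at most $2n^{k+1}$
has different values of $\one^Tw\one$ on the two graphs. By repeatedly
halving the word, its entries can be specified in counting logic with
$3(k+1)$ variables and quantifier depth $O(\log n)$. Hence the
Weisfeiler--Leman algorithm of bounded dimension identifies $G$ in
$O(\log n)$ rounds. This recovers the theorem of~\cite{GK21}, together
with the extension to bounded genus asked for there.
\end{remark}

\section{Beyond surfaces}\label{sec:beyond}

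\subsection{Raising the level}
For rooted graphs $R$ and $R'$, delete the roots and mark their neighbours
by a color. We write $R\equiv_kR'$ if $\Liso^k$ has a solution for the two
resulting graphs. Any two rooted graphs satisfy $R\equiv_0R'$. The relation
is preserved by gluing at the roots: multiply the solutions for the parts,
and assign zero to any set containing a pair that joins two parts which do
not correspond.

A \emph{gadget} is a $2$-connected rooted graph $\Sigma$ with a nonempty
set $\Pi$ of non-root vertices and a permutation $\sigma$ of $\Pi$, such
that:
\begin{enumerate}[label=(G\arabic*)]
\item no automorphism of the rooted graph $\Sigma$ induces $\sigma$ on
$\Pi$;
\item the permutation matrix of $\sigma$ is a real linear combination
$\sum_\gamma a_\gamma\,\gamma|_\Pi$, where the $\gamma$ are automorphisms
of the rooted graph that preserve $\Pi$.
\end{enumerate}
Comparing row sums gives $\sum_\gamma a_\gamma=1$.

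\begin{lemma}\label{lem:raise}
Let $(\Sigma,\Pi,\sigma)$ be a gadget. Let $R_p$, for $p\in\Pi$, be
pairwise non-isomorphic connected rooted graphs with at least two
vertices, such that $R_p\equiv_kR_q$ for all $p,q$. Form $G$ by attaching
each $R_p$ to $\Sigma$ at $p$, and form $G'$ by attaching it at
$\sigma(p)$. Then the rooted graphs $G$ and $G'$ are not isomorphic, and
$G\equiv_{k+1}G'$.
\end{lemma}

\begin{proof}
An isomorphism would preserve $\Sigma$, the only block containing the
root, and would send each $p$ to $\sigma(p)$. This contradicts (G1).

Let $V_p$ be the set of non-root vertices of the graph attached at $p$ in
$G$, and define $V'_q$ in the same way for $G'$. For $q\ne\sigma(p)$, let
$\mu_{pq}$ be a solution of level $k$ between $V_p$ and $V'_q$, extended by
zero to sets of size $k+1$. For $q=\sigma(p)$, let $\mu_{pq}$ be the
indicator of the subsets of the identity isomorphism. This is a solution
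at every level.

Let $\gamma$ be as in (G2) and let $|\pi|\le k+1$. Put
$\pi_p=\pi\cap(V_p\times V'_{\gamma p})$. Define
\[
  \mu_\gamma(\pi)=\prod_{p\in\Pi}\mu_{p,\gamma p}(\pi_p)
\]
if all pairs of $\pi$ outside the $\pi_p$ have the form $(v,\gamma v)$ with
$v$ in $\Sigma$, and put $\mu_\gamma(\pi)=0$ otherwise. Then
$\mu=\sum_\gamma a_\gamma\mu_\gamma$ is supported on partial isomorphisms,
and $\mu(\emptyset)=1$.

Consider the first equation in \eqref{eq:L} for given $\pi$ and $v$, with
$|\pi|\le k$. If $v$ lies in $\Sigma$, every $\mu_\gamma$ satisfies it.
Let $v\in V_p$. Then $\mu_\gamma$ satisfies it unless $\pi$ consists of
$k$ pairs from $V_p\times V'_{\gamma p}$. In that case its error equals
the error of $\mu_{p,\gamma p}$. So the error of $\mu_\gamma$ is always a
number $\varepsilon(\gamma p)$ that depends only on $\gamma p$, and
$\varepsilon(\sigma(p))=0$. By (G2), the error of $\mu$ is
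\[
  \sum_\gamma a_\gamma\,\varepsilon(\gamma p)=\varepsilon(\sigma(p))=0 .
\]
The second equation follows in the same way from the transpose of (G2).
\end{proof}

\subsection{The two Kuratowski graphs}

\begin{example}\label{ex:K5}
Root $K_5$ at a vertex, and subdivide once each of the six edges that
avoid the root. Let $\Pi$ be the set of new vertices, and let $\sigma$
exchange opposite edges of this $K_4$. It sends a star to a triangle, so
(G1) holds. Each of the three double transpositions
$\gamma_1,\gamma_2,\gamma_3$ of $K_4$ fixes two opposite edges and sends
each other edge to its opposite. So on $\Pi$ we have
\[
  \sigma=\tfrac12(\gamma_1+\gamma_2+\gamma_3-1),
\]
which is (G2).
\end{example}

\begin{example}\label{ex:K33}
Take a root adjacent to two vertices $a,b$, and two disjoint $4$-cycles.
In each cycle join one pair of opposite vertices to $a$ and the other pair
to $b$. Subdivide the eight cycle edges once, and let $\Pi$ be the set of
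new vertices. This graph arises by gluing two copies of $K_{3,3}$ and a
triangle along an edge $ab$, deleting that edge, and subdividing.

Let $\sigma$ fix the edges of the first cycle and act on those of the
second as a quarter turn $\rho$. An automorphism that fixes all edges of
the first cycle fixes $a$ and $b$, whereas the quarter turn exchanges
them. So (G1) holds.

Let $u_+$ be the average of the four symmetries of a square that preserve
each diagonal, and let $u_-$ be the average of the other four. On the four
edges both act as one quarter of the all-ones matrix. A pair of symmetries
of the two cycles extends to the whole graph if both preserve the
diagonals or both exchange them. Hence
\[
  1\otimes u_++u_-\otimes\rho-u_+\otimes u_+
\]
is a linear combination of automorphisms. On the edges of the first cycle
it acts as $1+u_--u_+=1$, and on those of the second as
$u_++\rho-u_+=\rho$. This is (G2).
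\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
If all members of $\cC$ are planar, apply Theorem~\ref{thm:main}.
Otherwise $\cC$ contains $K_5$ or $K_{3,3}$, and hence $K_3$ and $K_2$. It
is closed under subdividing an edge, since we can glue a triangle along
the edge and then delete the edge. So $\cC$ contains the gadget of
Example~\ref{ex:K5} or that of Example~\ref{ex:K33}. This gadget has at
most $19$ vertices, and $m=|\Pi|\le8$.

For each $j\ge0$ we construct non-isomorphic rooted graphs $R\equiv_jR'$
in $\cC$ with at most $3\cdot63^j$ vertices, which stay connected when
their roots are deleted. For $j=0$ take the paths on two and three
vertices, rooted at an end. Given $R$ and $R'$, glue $i$ copies of $R$ and
$m-1-i$ copies of $R'$ at their roots, for $i=0,\dots,m-1$. These $m$
graphs are pairwise non-isomorphic and pairwise related by $\equiv_j$.
Lemma~\ref{lem:raise} gives the next pair, with at most
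$56\cdot3\cdot63^j+19\le3\cdot63^{j+1}$ vertices.

Take $j=k+1$, and attach $3\cdot63^{k+1}$ leaves to each root. The root is
now the only vertex of maximum degree, so the two graphs are not
isomorphic even without their roots. The solution of $\Liso^{k+1}$ extends
to them by matching the roots and the new leaves. Theorem~\ref{thm:GRS}
completes the proof.
\end{proof}

\subsection{Questions}
Pathwidth one does not distinguish $C_6$ from two triangles, while
treewidth two suffices for all planar graphs~\cite{GMRV}.

\begin{question}
What is the least possible value of $k(0)$? Is it two? Can $k(g)$ be taken
linear in $g$?
\end{question}

Theorems~\ref{thm:main} and~\ref{thm:boundary} do not cover all
minor-closed classes. For example, they leave open the graphs embedded in
a surface with a bounded number of vortices of bounded depth.

\begin{question}
Which minor-closed classes are determined by counts of bounded pathwidth?
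Does every class that is not so determined contain all the graphs obtained
by iterating Lemma~\ref{lem:raise} with one fixed gadget?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{BL} I.~Benjamini and L.~Lov\'asz, Determining the genus of a map
by local observation of a simple random process, arXiv:math/0202127.
\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman, An optimal lower
bound on the number of variables for graph identification,
\emph{Combinatorica} 12 (1992), 389--410.
\bibitem{DLNTW} S.~Datta, N.~Limaye, P.~Nimbhorkar, T.~Thierauf and
F.~Wagner, Planar graph isomorphism is in log-space, \emph{CCC} 2009.
\bibitem{DGR} H.~Dell, M.~Grohe and G.~Rattan, Lov\'asz meets Weisfeiler
and Leman, \emph{ICALP} 2018.
\bibitem{Dvorak} Z.~Dvo\v r\'ak, On recognizing graphs by numbers of
homomorphisms, \emph{J. Graph Theory} 64 (2010), 330--342.
\bibitem{GMRV} A.~Garc\'ia, P.~Montealegre, M.~R\'ios-Wilson and
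J.~Valenzuela, The Weisfeiler--Leman dimension of planar graphs is two,
arXiv:2612.02788.
\bibitem{Grohe98} M.~Grohe, Fixed-point logics on planar graphs,
\emph{LICS} 1998.
\bibitem{Grohe00} M.~Grohe, Isomorphism testing for embeddable graphs
through definability, \emph{STOC} 2000.
\bibitem{Grohe12} M.~Grohe, Fixed-point definability and polynomial time
on graphs with excluded minors, \emph{J. ACM} 59 (2012).
\bibitem{Grohe20} M.~Grohe, Counting bounded tree depth homomorphisms,
\emph{LICS} 2020.
\bibitem{GK19} M.~Grohe and S.~Kiefer, A linear upper bound on the
Weisfeiler--Leman dimension of graphs of bounded genus, \emph{ICALP} 2019.
\bibitem{GK21} M.~Grohe and S.~Kiefer, Logarithmic Weisfeiler--Leman
identifies all planar graphs, \emph{ICALP} 2021.
\bibitem{GRS} M.~Grohe, G.~Rattan and T.~Seppelt, Homomorphism tensors and
linear equations, \emph{Advances in Combinatorics} 2025:4.
\bibitem{GV} M.~Grohe and O.~Verbitsky, Testing graph isomorphism in
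parallel by playing a game, \emph{ICALP} 2006.
\bibitem{Holst} H.~van der Holst, A short proof of the planarity
characterization of Colin de Verdi\`ere, \emph{J. Combin. Theory Ser. B}
65 (1995), 269--272.
\bibitem{Howard} C.~D.~Howard, Detecting defects in periodic scenery by
random walks on $\mathbb Z$, \emph{Random Structures Algorithms} 8 (1996),
59--74.
\bibitem{KPS} S.~Kiefer, I.~Ponomarenko and P.~Schweitzer, The
Weisfeiler--Leman dimension of planar graphs is at most 3, \emph{J. ACM}
66 (2019).
\bibitem{LuLi} Z.~Lu and P.~Li, Adjacency-degree algebras and spectral
determination of graphs, arXiv:2607.21494.
\bibitem{Mani} P.~Mani, Automorphismen von polyedrischen Graphen,
\emph{Math. Ann.} 192 (1971), 279--303.
\bibitem{McKay} B.~D.~McKay, On the spectral characterisation of trees,
\emph{Ars Combin.} 3 (1977), 219--232.
\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns
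Hopkins University Press, 2001.
\bibitem{Seppelt} T.~Seppelt, \emph{Homomorphism Indistinguishability},
PhD thesis, RWTH Aachen University, 2024.
\bibitem{Tutte63} W.~T.~Tutte, How to draw a graph, \emph{Proc. London
Math. Soc.} 13 (1963), 743--767.
\bibitem{Tutte66} W.~T.~Tutte, \emph{Connectivity in Graphs}, University
of Toronto Press, 1966.
\bibitem{Xiang} Z.~Xiang, Almost all graphs are determined by their
generalized spectrum, arXiv:2610.11047.
\end{thebibliography}

\end{document}
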